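\documentclass[10pt,twoside,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\title{Local quantization and clustering for an elliptic equation of order $2m$ with critical exponential non-linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{trm}{Theorem}
\newtheorem{prop}[trm]{Proposition}
\newtheorem{lemma}[trm]{Lemma}
\newtheorem{cor}[trm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\partial}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\maketitle

\begin{abstract}
We study positive solutions, bounded in $H^m$, of the Dirichlet problem for $(-\Delta)^mu_k=\lambda_ku_ke^{mu_k^2}$ in a smooth bounded domain of $\R^{2m}$, as $\lambda_k\to0^+$. Martinazzi and Struwe proved that the energy is quantized, and asked whether the concentration points are isolated, simple and away from the boundary. We prove this for the bubbles whose height is of order $\lambda_k^{-1/2}$, which always exist, and we show that all other bubbles sit at zeros of an explicit combination of Green functions. In dimension four no bubble reaches the boundary. The general answer, however, is negative for every $m\ge2$: given $J\ge2$, there is a smooth domain with positive solutions for which $J$ bubbles collapse onto one point.
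\end{abstract}

\section{Introduction}
Let $m\ge1$, $n=2m$, and let $\Omega\subset\R^n$ be a bounded domain with smooth boundary. We consider smooth solutions of
\begin{equation}\label{eq}
(-\Delta)^mu_k=\lambda_ku_ke^{mu_k^2},\quad u_k>0\ \text{ in }\Omega,\qquad u_k=\dots=\de_\nu^{m-1}u_k=0\ \text{ on }\de\Omega,
\end{equation}
such that
\begin{equation}\label{en}
0<\lambda_k\to0,\qquad \int_\Omega|\nabla^mu_k|^2dx=\lambda_k\int_\Omega u_k^2e^{mu_k^2}dx\to\Lambda\in\,]0,\infty[.
\end{equation}
Put $K:=2^{n}(n-1)!$ and $w_0(y):=-\log(1+|y|^2)$. Then
$$(-\Delta)^mw_0=Ke^{nw_0},\qquad K\int_{\R^n}e^{nw_0}dy=(n-1)!\vol(S^n)=:\Lambda_1.$$
Our starting point is the following theorem of Martinazzi \cite{mar}, which extends work of Adimurthi--Struwe \cite{AS}, Adimurthi--Druet \cite{AD} and Robert--Struwe \cite{RS}. We quote it in the form given in \cite[Theorem 1]{MS}.

\begin{trm}\label{trm1}
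Assume \eqref{eq} and \eqref{en}. Along a subsequence there are $I\ge1$ and points $x_k^{(i)}\to x^{(i)}\in\overline\Omega$, $1\le i\le I$, with the following properties. Let $\gamma_k^{(i)}:=u_k(x_k^{(i)})$ and define $r_k^{(i)}$ by
\begin{equation}\label{ri}
\lambda_k(r_k^{(i)})^n(\gamma_k^{(i)})^2e^{m(\gamma_k^{(i)})^2}=K.
\end{equation}
Then $r_k^{(i)}\to0$, the distances from $x_k^{(i)}$ to $\de\Omega$ and to $x_k^{(j)}$, $j\ne i$, divided by $r_k^{(i)}$, tend to infinity, and
$$\gamma_k^{(i)}\big(u_k(x_k^{(i)}+r_k^{(i)}\,\cdot\,)-\gamma_k^{(i)}\big)\to w_0\quad\text{in }C^{2m-1}_{\rm loc}(\R^n).$$
Moreover, with $R_k(x):=\min_i|x-x_k^{(i)}|$,
\begin{equation}\label{weak}
\lambda_kR_k^nu_k^2e^{mu_k^2}\le C\quad\text{in }\Omega.
\end{equation}
\end{trm}

Martinazzi and Struwe \cite{MS} proved that $\Lambda=I^*\Lambda_1$ for some integer $I^*$. They left open whether the concentration points are isolated and simple, meaning that $I^*=I$ and that the $x^{(i)}$ are distinct, and whether they stay away from $\de\Omega$. Our aim is to describe where the energy goes and to answer this question.

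Let $d(x):=\dist(x,\de\Omega)$ and $L(x):=2\log(1/|x|)$, so that $(-\Delta)^mL=\Lambda_1\delta_0$. We write the Dirichlet Green function, normalized by $(-\Delta)^mG(\cdot,y)=\Lambda_1\delta_y$, as
$$G(x,y)=L(x-y)+H(x,y),$$
and we put $G(\cdot,y):=0$ for $y\in\de\Omega$. Finally let
$$c_m:=\sum_{j=m}^{2m-1}\frac1j,\qquad c_*:=\frac1m\log K-c_m.$$

\begin{trm}\label{trm2}
In the situation of Theorem \ref{trm1}, the following holds along a further subsequence.
\begin{itemize}
\item[(i)] We have $\lambda_ku_k^2e^{mu_k^2}dx\rightharpoonup\Lambda_1\sum_{i=1}^I\delta_{x^{(i)}}$ on $\overline\Omega$. In particular $\Lambda=I\Lambda_1$.
\item[(ii)] The limits $b_i:=\lim_k(\sqrt{\lambda_k}\,\gamma_k^{(i)})^{-1}$ are finite and not all zero, and
$$\frac{u_k}{\sqrt{\lambda_k}}\to\Phi:=\sum_{i=1}^Ib_iG(\cdot,x^{(i)})\ge0\quad\text{in }L^1(\Omega).$$
If $b_i>0$, then $x^{(i)}\in\Omega$, $x^{(j)}\ne x^{(i)}$ for all $j\ne i$, and the function $\Phi_i:=\Phi-b_iL(\cdot-x^{(i)})$ satisfies
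\begin{equation}\label{reduced}
\nabla\Phi_i(x^{(i)})=0,\qquad \Phi_i(x^{(i)})=b_i\Big(\frac2m\log b_i+c_*\Big).
\end{equation}
\item[(iii)] If $b_i=0$, then $x^{(i)}$ is a zero of $\Phi/d^m$, extended to $\de\Omega$ by continuity.
\item[(iv)] If $m=2$, then all the points $x^{(i)}$ lie in $\Omega$, and $\Delta\Phi(x^{(i)})\ge8e^{-c_*-1}$ whenever $b_i=0$.
\end{itemize}
\end{trm}

\begin{cor}\label{cor}
Suppose that $\inf_\Omega G(\cdot,y)/d^m>0$ for every $y\in\Omega$. Then all $b_i$ are positive, and the concentration points are isolated, simple and interior.
\end{cor}

The hypothesis of the corollary holds on balls by Boggio's formula \cite{bog}, and on every domain when $m=1$. For $m\ge2$ Green functions may change sign, see \cite{GGS}. The next theorem shows that alternative (iii) does occur, and that the hypothesis of Corollary \ref{cor} cannot be dropped.

\begin{trm}\label{trm3}
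For every $m\ge2$ and $J\ge2$ there are a smooth bounded domain $\Omega\subset\R^{2m}$ and distinct points $0,p,-p\in\Omega$ such that, for every small $\lambda>0$, problem \eqref{eq} with parameter $\lambda$ has a positive solution $u_\lambda$ with
$$\lambda u_\lambda^2e^{mu_\lambda^2}dx\rightharpoonup\Lambda_1\big(\delta_0+J\delta_p+J\delta_{-p}\big)\quad\text{as }\lambda\to0.$$
The bubble at $0$ has height of order $\lambda^{-1/2}$. Near each of $\pm p$ there are $J$ bubbles of height of order $\lambda^{-3/2}\log(1/\lambda)$, at mutual distances of order $(\lambda/\log(1/\lambda))^{1/2}$.
\end{trm}

Thus concentration points are always isolated and simple if and only if $m=1$, and for $m\ge2$ every positive multiple of $\Lambda_1$ occurs as the energy of a single point. One case remains undecided: for $m\ge3$ we do not know whether a point with $b_i=0$ can lie on $\de\Omega$. By (iii) this requires $\de_\nu^m\Phi$ to vanish there.

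Energy quantization was first proved by Druet \cite{dru} for $m=1$, and by Struwe \cite{str} for $m=2$ with Navier conditions. The closest predecessor of Theorem \ref{trm2} is the theorem of Druet and Thizy \cite{DT}. For $m=1$ they proved the conclusion of Corollary \ref{cor} together with \eqref{reduced}, also allowing variable coefficients and without assuming $\lambda_k\to0$. The scheme of combining a relation for the heights with one for the positions is theirs. The absence of secondary bubbles for radial solutions on the disc is due to Malchiodi and Martinazzi \cite{MM}. For the equation $(-\Delta)^mu=\lambda e^{2mu}$, Pohozaev identities exclude both clusters and boundary concentration \cite{RW,MP}. Theorem \ref{trm3} shows that \eqref{eq} behaves differently.

Planar solutions with several separated bubbles were constructed by del Pino, Musso and Ruf \cite{DMR}. Martinazzi, Thizy and V\'etois \cite{MTV} obtained planar clusters for \emph{sign-changing} solutions. As in their work, we place the cluster where a background solution vanishes. For $m\ge2$ this turns out to be compatible with positivity. To build the domain we use the idea of Cioranescu and Murat \cite{CM} that many small holes act like a potential.

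Section \ref{sec2} contains the proof of Theorem \ref{trm2}, which relies on Theorem \ref{trm1} but not on the quantization result of \cite{MS}. Section \ref{sec3} contains the proof of Theorem \ref{trm3}. Facts on Green functions and on a linearized equation are gathered in the Appendix. Constants $C,c>0$ do not depend on the parameter tending to its limit, and we pass to subsequences without comment. For a measure $\mu$ we write $G*\mu:=\int G(\cdot,y)d\mu(y)$.

\section{Proof of Theorem \ref{trm2}}\label{sec2}

\subsection{Strategy of the proof}
We drop the index $k$ and write $x_i,\gamma_i,r_i,R$, and $d_i:=d(x_i)$. By \eqref{ri}, $\gamma_i\to\infty$. Set
$$\mu:=\Lambda_1^{-1}\lambda ue^{mu^2}dx,\qquad F:=\Lambda_1^{-1}\lambda(e^{mu^2}-1).$$
Then $u=G*\mu$ and $\int u\,d\mu\le C$. Splitting $\Omega$ at a large level of $u$ gives $\mu(\Omega)\to0$. In the variable $y=(x-x_i)/r_i$ we have $w_i:=\gamma_i(u-\gamma_i)\to w_0$, and the density of $\gamma_i\mu$ is
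\begin{equation}\label{dens}
\frac K{\Lambda_1}\frac u{\gamma_i}e^{m(u^2-\gamma_i^2)}\to\frac K{\Lambda_1}e^{nw_0}\quad\text{locally uniformly.}
\end{equation}
The limit is a probability density. With respect to it $\log|y|$ has mean $0$, by invariance under inversion. Also $-w_0$ has mean $c_m$, as one sees by differentiating $\int(1+|y|^2)^{-s}dy=\pi^m\Gamma(s-m)/\Gamma(s)$ at $s=n$.

We shall isolate a core around each $x_i$ and compute its mass with relative error $o(\gamma_i^{-2})$. This precision makes the equation a small linear perturbation of $\Delta^mu=0$ outside the cores. The positions and heights of the bubbles are then read off from the Green representation.

The main tool is a symmetrized Pohozaev identity. Since $\nabla F\,dx=n\nabla u\,d\mu$, for $X\in C_c^\infty(\Omega;\R^n)$ and $h:=u-L*\mu$ we have
\begin{equation}\label{poho}
\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}d\mu(x)d\mu(y)-\int X\cdot\nabla h\,d\mu=\frac1n\int F\diver X\,dx.
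\end{equation}
Its limiting form is as follows.

\begin{lemma}\label{balance}
Let $B$ be a ball centred at $z_0$. Suppose that smooth functions $v_k$ and $\nu_k,F_k\ge0$ satisfy $(-\Delta)^mv_k=\Lambda_1\nu_k$ and $\nabla F_k=n\nu_k\nabla v_k$ in $B$. Assume that $v_k\to v$ in $L^1(B)$, and that $\nu_k\rightharpoonup\alpha\delta_{z_0}$ and $F_k\rightharpoonup\beta\delta_{z_0}$ as measures on $\overline B$. Then $v=\alpha L(\cdot-z_0)+h$ with $h$ smooth, and
$$\alpha^2=\beta,\qquad\alpha\nabla h(z_0)=0.$$
\end{lemma}
\begin{proof}
The functions $v_k-L*(1_B\nu_k)$ are polyharmonic and converge in $L^1(B)$, hence locally smoothly. Identity \eqref{poho} holds for $v_k,\nu_k,F_k$. Pass to the limit in it, first with $X=z-z_0$ near $z_0$ and then with $X$ constant near $z_0$.
\end{proof}

\subsection{The cores}
Put $T(r):=\frac1m\log\frac1{\lambda r^n}$. Then $T\to\infty$ uniformly for $r\le\operatorname{diam}\Omega$, and by \eqref{ri}
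\begin{equation}\label{Tri}
T(r_i)=\gamma_i^2+\tfrac1m\log(\gamma_i^2/K).
\end{equation}

\begin{prop}\label{core}
There is $\delta\in\,]0,\frac1{16}]$ such that, with $\rho_i:=r_ie^{\delta\gamma_i^2}$, $D_i:=B_{\rho_i}(x_i)$ and $a_i:=\mu(D_i)$, the following holds for every $i$.
\begin{itemize}
\item[(a)] The distances from $x_i$ to $\de\Omega$ and to $x_j$, $j\ne i$, are at least $\rho_ie^{\delta\gamma_i^2}$.
\item[(b)] We have $\gamma_ia_i\to1$, $\int_{D_i}u\,d\mu\to1$ and $\int_{D_i}F\,dx=(1+o(1))a_i^2$.
\item[(c)] We have $\displaystyle\gamma_i-\int_{D_i}L(y-x_i)d\mu(y)=a_i\Big(\frac2m\log\frac{a_i}{\sqrt\lambda}+c_*+o(1)\Big)$.
\item[(d)] Fix $c>0$. Uniformly in $x\in\Omega$ with $r:=|x-x_i|\ge\rho_i$ and $R(x)\ge cr$, we have $u(x)\le a_iT(r)+o(1)$.
\end{itemize}
\end{prop}

\begin{proof}
Order the points so that $\gamma_1\ge\dots\ge\gamma_I$. We prove the statements for $i$ assuming them for all $j<i$. We take $x_i=0$ and write $\gamma=\gamma_i$.

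\medskip\noindent\emph{Step 1. A lower bound.} Let $\bar\rho:=r_ie^{\gamma^2/4}$. Treating the sets $\{u\ge\gamma/2\}$ and $\{u<\gamma/2\}$ separately, we get from \eqref{en} and \eqref{ri}
\begin{equation}\label{mass}
\mu(B_{\bar\rho})\le C/\gamma+C\lambda\bar\rho^{\,n}\gamma e^{m\gamma^2/4}\le C/\gamma.
\end{equation}
Let $s:=r_ie^{4\delta\gamma^2}\le\bar\rho$. For $x\in\Omega\cap B_s$, estimate \eqref{G2} gives $G(0,y)-G(x,y)\le2\log^+(s/|y|)+C$. By \eqref{dens} and \eqref{mass} it follows that $\gamma-u(x)\le C\delta\gamma+o(1)$, with $C$ independent of $\delta$. We fix $\delta$ so small that, for every $i$,
\begin{equation}\label{low}
u\ge\tfrac23\gamma\ \text{ in }\Omega\cap B_s.
\end{equation}
In particular $d_i\ge s$.

\medskip\noindent\emph{Step 2. The mass near $x_i$.} Let $4t\le t'\le s$. Use \eqref{poho} with $X=\phi(|x|/t)x$, where $\phi=1$ on $[0,1]$ and $\phi=0$ on $[2,\infty[$. The kernel in \eqref{poho} is bounded and equals $1$ on $B_t\times B_t$. It vanishes if both points are outside $B_{2t}$, and it is $O(t/t')$ if one point is outside $B_{t'}$. Moreover $|X\cdot\nabla h|\le Ct/s$ by \eqref{G2}, and $F\,dx\le d\mu/u$. Hence
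\begin{equation}\label{poho2}
\Big|\mu(B_t)^2-\int_{B_t}F\,dx\Big|\le\frac C\gamma\,\mu(B_{t'}\setminus B_t)+C\frac t{t'}.
\end{equation}
Between the radii $2r_ie^{2\delta\gamma^2}$ and $s$ there are at least $c\gamma$ disjoint annuli with $t'/t=e^\gamma$. By \eqref{mass} one of them has mass $O(\gamma^{-2})$, and for it
$$\mu(B_t)^2\le\int_{B_t}\frac{d\mu}u+O(\gamma^{-3}).$$
Let $M:=\lim\gamma\mu(B_t)$. By \eqref{dens} we have $M\ge1$, and a unit of this mass is carried at the scale $r_i$, where $u/\gamma\to1$. On the rest we use \eqref{low}. We obtain $M^2\le1+\frac32(M-1)$, so $M=1$.

\medskip\noindent\emph{Step 3. Proof of (a).} Suppose $|x_j|<r_ie^{2\delta\gamma^2}$ for some $j\ne i$. By Theorem \ref{trm1} the ball $B_{r_j}(x_j)$ lies in $B_t$, is at distance $\gg r_i$ from $0$, and has mass at least $c/\gamma_j$. As $M=1$, this forces $\gamma_j/\gamma\to\infty$. Hence $j<i$, and $\rho_j/r_i\to0$ by \eqref{Tri}. Choose $x$ with $r_i/2\le|x-x_j|\le r_i$ and $R(x)\ge cr_i$. Then (b) and (d) for $j$ give $u(x)\le C\gamma^2/\gamma_j+o(1)=o(\gamma)$, contradicting \eqref{low}.

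\medskip\noindent\emph{Step 4. Proof of (b) and (c).} For $r=|x|\le d_i/2$ we have
$$\log\frac{|y|}{|y-x|}+\log^+\frac r{|y|}\le\log\Big(1+\frac r{|y-x|}\Big).$$
So the Green representation and \eqref{G2} yield
\begin{equation}\label{up}
u(x)\le\gamma-2\int\log^+\frac r{|y|}d\mu(y)+2\int\log\Big(1+\frac r{|y-x|}\Big)d\mu(y)+C\mu(\Omega)\frac r{d_i}.
\end{equation}
Let $r\le\rho_i$. On $B_{r/2}(x)$ the density of $\mu$ is at most $C/(\gamma r^n)$, by (a), \eqref{weak} and \eqref{low}. Together with \eqref{mass} this shows that the last two terms in \eqref{up} are $O(1/\gamma)$. Since $\gamma\mu(B_{Nr_i})\ge\frac{19}{20}$ for a fixed large $N$, we get $w_i(y)\le-\frac{19}{10}\log(1+|y|)+C$ for $|y|\le\rho_i/r_i$. Where $w_i\le0$, \eqref{low} gives $u^2-\gamma^2\le\frac53w_i$. Therefore
\begin{equation}\label{decay}
(1+|w_i|)\,e^{m(u^2-\gamma^2)}\le C(1+|y|)^{-3m}\quad\text{for }|y|\le\rho_i/r_i.
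\end{equation}
Dominated convergence in \eqref{dens} now gives (b).

Next apply \eqref{poho2} with $t=\sqrt{r_i\rho_i}$ and $t'=\rho_i$. By \eqref{decay} and \eqref{low} we obtain $a_i^2=\int_{D_i}u^{-1}d\mu+O(e^{-c\gamma^2})$. Thus
$$(\gamma a_i)^2-\gamma a_i=\gamma^{-2}\int_{D_i}(-w_i)\frac\gamma u\,\gamma\,d\mu+O(\gamma^2e^{-c\gamma^2})=\frac{c_m+o(1)}{\gamma^2}.$$
This means that $\gamma=a_i(\gamma^2-c_m+o(1))$. On the other hand, by \eqref{decay} and \eqref{ri},
$$\int_{D_i}L\,d\mu=a_i\Big(2\log\frac1{r_i}+o(1)\Big)=a_i\Big(\gamma^2+\frac1m\log\frac{\lambda\gamma^2}K+o(1)\Big).$$
Subtracting gives (c).

\medskip\noindent\emph{Step 5. Proof of (d).} By \eqref{weak} the density of $\mu$ is at most $Cr^{-n}$ on $B_{cr/2}(x)$. Since $\mu(\Omega)\to0$, it follows that $\int\log(1+r/|y-x|)d\mu(y)\to0$. If $r\ge d_i/2$, then $d(x)\le3r$, and \eqref{G2} gives $u(x)=o(1)$. Otherwise \eqref{up} and (c) give
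$$u(x)\le\gamma-\int_{D_i}L\,d\mu+2a_i\log\frac1r+o(1)=a_iT(r)+o(1),$$
because $a_i\log a_i\to0$.
\end{proof}

\subsection{Proof of (i)}
The cores $D_i$ are disjoint. Let $E:=\Omega\setminus\bigcup_iD_i$ and $W:=\lambda e^{mu^2}1_E$. Given $x\in E$, choose $i$ with $|x-x_i|=R(x)=:r$. By \eqref{Tri} we have $T(r)\le(1-2\delta)\gamma_i^2+O(\log\gamma_i)$, so (b) and (d) give $u^2(x)\le(1-\delta)T(r)+o(1)$. Hence
\begin{equation}\label{W}
W\le C\lambda^\delta R^{-n(1-\delta)},\qquad\|W\|_{L^{1+\delta}}\to0.
\end{equation}
By \eqref{G1}, $\|u\|_{L^q}\le C_q\mu(\Omega)$ for every $q<\infty$. Put $A:=\max_ia_i$. H\"older's inequality and \eqref{W} give $\mu(E)=o(\mu(\Omega))$, hence $\mu(\Omega)\le CA$, and then
\begin{equation}\label{out}
\mu(E)+\|G*(1_E\mu)\|_{L^\infty}=o(A),\qquad\int_EF\,dx\le C\int Wu^2dx=o(A^2).
\end{equation}
The last estimate and (b) prove (i).

Let $\alpha_i:=\lim a_i/A$. By \eqref{out},
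$$u/A\to\hat\Phi:=\sum_i\alpha_iG(\cdot,x^{(i)})\ge0\quad\text{in }L^1(\Omega).$$
We write $g\ge0$ for the boundary values of $\hat\Phi/d^m$. We also record that (c) and \eqref{G2} give the height relation
\begin{equation}\label{height}
a_i\Big(\frac2m\log\frac{a_i}{\sqrt\lambda}+c_*-H(x_i,x_i)+o(1)\Big)=\int_{\Omega\setminus D_i}G(x_i,y)d\mu(y).
\end{equation}

\subsection{Bubbles near the boundary}

\begin{lemma}\label{bdry}
Let $x_0\in\de\Omega$ be a concentration point. Choose $i$ with $a_i$ maximal among the indices with $x^{(i)}=x_0$, and put $\ell:=d_i$. Then $a_i=o(A\ell^m)$ and
\begin{equation}\label{b1}
\int_{\Omega\setminus D_i}G(x_i,y)d\mu(y)\ge A\ell^m(g(x_0)+o(1)).
\end{equation}
If $g(x_0)=0$, then both $\mu(B_{\ell/2}(x_i))$ and the mean of $u$ over $B_{\ell/2}(x_i)$ are $o(A\ell^m)$.
\end{lemma}

\begin{proof}
\emph{Step 1. A weighted estimate.} Put
$$N:=a_i+A\ell^m,\qquad\varrho(y):=\ell+|y-x_i|\ge d(y),\qquad\omega(y):=\Big(\frac{\ell\,d(y)}{\varrho(y)^2}\Big)^m\le1.$$
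We use the following variant of the 3G inequality, cf.\ \cite{GGS}:
\begin{equation}\label{3G}
\omega(z)|G(z,y)|\le C\omega(y)\big(1+\big|\log|z-y|\big|\big).
\end{equation}
If $|z-y|\le d(y)/2$, then $\omega(z)\le C\omega(y)$ and \eqref{3G} is clear. Otherwise $d(z)\le3|z-y|$, and by \eqref{G1}
$$\frac{\omega(z)|G(z,y)|}{\omega(y)}\le C\Big(\frac{d(z)\varrho(y)}{\varrho(z)|z-y|}\Big)^{n}\le C\Big(\frac{d(z)}{|z-y|}+\frac{d(z)}{\varrho(z)}\Big)^n\le C.$$
From \eqref{3G} and \eqref{W} we get $\int_E\omega\,d\mu=\Lambda_1^{-1}\int\omega Wu\,dx\le o(1)\int_\Omega\omega\,d\mu$. We have $\omega\le C\ell^m$ on $D_j$ if $x^{(j)}\neq x_0$, and $a_j\le a_i$ otherwise. Therefore
\begin{equation}\label{wout}
\int_\Omega\omega\,d\mu\le CN,\qquad\int_E\omega\,d\mu=o(N).
\end{equation}

\noindent\emph{Step 2. Rescaling.} Let $e_n$ be the inner normal at $x_0$ and $\bar x$ the point of $\de\Omega$ closest to $x_i$. Set $v(z):=u(\bar x+\ell z)/N$. Let $Q$ be a compact subset of $\R^n_+=\{z_n>0\}$. Then $\omega\ge c$ on $\bar x+\ell Q$, and by \eqref{G1}
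$$\|G(\bar x+\ell\,\cdot,y)\|_{L^q(Q)}\le C\omega(y)\quad\text{for all }y\in\Omega,\ q<\infty.$$
Thus $v$ is bounded in $L^q(Q)$, and the contribution of $E$ to $v$ tends to $0$ in $L^1(Q)$. Over $E\cap(\bar x+\ell Q)$ the mass of $\mu$ is $o(N)$, and by \eqref{W} the integral of $F\le CWu^2$ is $o(N^2)$.

Consider now the cores. Those with $x^{(j)}\ne x_0$ produce a potential which, divided by $A$, converges to $\hat\Phi$ smoothly near $x_0$ up to the boundary. Let $\mathcal J$ be the set of $j$ for which $(x_j-\bar x)/\ell$ converges to a point $z_j\in\R^n_+$; it contains $i$. On the remaining cores $\omega\to0$, so they do not contribute. By Lemma \ref{green},
\begin{equation}\label{vlim}
v\to\sum_{j\in\mathcal J}\beta_jG_+(\cdot,z_j)+\beta_\infty z_n^m\quad\text{in }L^1_{\rm loc}(\R^n_+),
\end{equation}
where $\beta_j:=\lim a_j/N$ and $\beta_\infty:=g(x_0)\lim A\ell^m/N\ge0$.

\medskip\noindent\emph{Step 3. Balance of forces.} Suppose that $\beta_i>0$, and discard the indices with $\beta_j=0$. Apply Lemma \ref{balance} at $z_j$. By (b), $\alpha$ is the sum of the $\beta_l$ with $z_l=z_j$, and $\beta$ is the sum of their squares. So the $z_j$ are distinct, and the regular part of the limit in \eqref{vlim} has zero gradient at each $z_j$. Multiply the last component of this gradient by $\beta_j$ and sum over $j$. Writing $H_+$ for the regular part of $G_+$ and $z_j^t:=z_j+te_n$, we get
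$$\frac12\frac d{dt}\Big|_{t=0}\Big(\sum_j\beta_j^2H_+(z_j^t,z_j^t)+\sum_{j\ne l}\beta_j\beta_lG_+(z_j^t,z_l^t)\Big)+m\beta_\infty\sum_j\beta_j(z_j)_n^{m-1}=0.$$
By \eqref{boggio}, $G_+(z_j^t,z_l^t)$ increases with $t$, and $H_+(z,z)=2\log z_n+\text{const}$. So the left-hand side is positive, a contradiction. Hence $a_i=o(N)$, that is, $a_i=o(A\ell^m)$.

In the integral in \eqref{b1}, the cores with $x^{(j)}\ne x_0$ contribute $A\ell^m(g(x_0)+o(1))$. For the rest we use $G(x_i,\cdot)\ge-C\omega$, which follows from \eqref{G1} and \eqref{G2}, together with \eqref{wout} and $a_j\le a_i=o(N)$. The last assertion of the lemma follows from \eqref{wout} and \eqref{vlim}.
\end{proof}

\subsection{Proof of (ii) and (iii)}
By Lemma \ref{bdry}, $\alpha_i>0$ implies $x^{(i)}\in\Omega$. Apply Lemma \ref{balance} to $u/A$, using (b) and \eqref{out}. As in Step 3 above, the points with $\alpha_i>0$ are distinct, and the regular part of $\hat\Phi$ has zero gradient at each of them.

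Put $\bar b:=A/\sqrt\lambda$. If $x^{(i)}\in\Omega$, then (a), \eqref{G2} and \eqref{out} turn \eqref{height} into
\begin{equation}\label{height2}
\frac{a_i}A\Big(\frac2m\log\frac{a_i}{\sqrt\lambda}+c_*-H(x_i,x_i)\Big)=\sum_{j\ne i}\frac{a_j}AG(x_i,x_j)+o(1).
\end{equation}
When $\alpha_i=0$, the left-hand side is at most $o(1)(1+\log^+\bar b)$. Since $G\ge-C$, we infer that
\begin{equation}\label{Gij}
|G(x_i,x_j)|\le C+o(1)\log^+\bar b\quad\text{whenever }\alpha_j>0,\ i\ne j.
\end{equation}
Indeed, in the remaining cases $\alpha_i>0$ or $x^{(i)}\in\de\Omega$ we already know that $x^{(i)}\ne x^{(j)}$. Now use \eqref{height2} for an index with $a_i=A$. By \eqref{Gij} it gives $|\log\bar b|\le C+o(1)\log^+\bar b$. So $A$ and $\sqrt\lambda$ are comparable, and $\Phi$ is a positive multiple of $\hat\Phi$. Moreover \eqref{Gij} now shows that $x^{(i)}\ne x^{(j)}$ whenever $b_j>0$ and $i\ne j$. Passing to the limit in \eqref{height2} completes the proof of (ii).

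Let $b_i=0$. If $x^{(i)}\in\Omega$, then \eqref{height2} and $G\ge-C$ give $\Phi(x^{(i)})\le0$, so $\Phi(x^{(i)})=0$. If $x^{(i)}=x_0\in\de\Omega$, we may take $i$ as in Lemma \ref{bdry}. As $H(x_i,x_i)=2\log\ell+O(1)$, the left-hand side of \eqref{height} equals
$$a_i\Big(\frac2m\log\frac{a_i}{\sqrt\lambda\,\ell^m}+O(1)\Big),$$
which is negative by that lemma. Then \eqref{b1} gives $g(x_0)=0$. This proves (iii), and Corollary \ref{cor} follows.

\subsection{Proof of (iv)}
Let $m=2$, $b_i=0$ and $x_0:=x^{(i)}$. If $x_0\in\Omega$, let $B$ be a small ball of fixed radius centred at $x_i$, and put $\theta:=\Delta\Phi(x_0)$. If $x_0\in\de\Omega$, take $i$ as in Lemma \ref{bdry}, let $B:=B_{\ell/2}(x_i)$, and put $\theta:=0$. The function $h:=u-L*(1_B\mu)$ is biharmonic in $B$, and
$$\Delta h(x_i)=\sqrt\lambda\,(\theta+o(1)).$$
In the first case this holds because $h/\sqrt\lambda\to\Phi$ near $x_0$. In the second case $g(x_0)=0$, so by Lemma \ref{bdry} the mean oscillation of $h$ over $B$ is $o(\sqrt\lambda\,\ell^2)$.

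Let $r^2:=e^{c_*+1}a_i/\sqrt\lambda$. Then $r$ is much smaller than the radius of $B$. The mean of $L(\cdot-y)$ over $\de B_r(x_i)$ is at most $L(x_i-y)$, by superharmonicity. It is also at most $2\log(1/r)$, being a radial superharmonic function of $y-x_i$. Use the second bound for $y\in D_i$ and the first elsewhere. The mean of $h$ is $h(x_i)+r^2\Delta h(x_i)/8$. So by (c) the mean of $u$ over $\de B_r(x_i)$ is at most
$$\gamma_i-\int_{D_i}L(y-x_i)d\mu+2a_i\log\frac1r+\frac{r^2}8\Delta h(x_i)=a_i\Big(-1+\frac{e^{c_*+1}}8\theta+o(1)\Big).$$
Since $u>0$, we get $\theta\ge8e^{-c_*-1}$. In particular $x_0\notin\de\Omega$. \hfill$\square$

\section{Proof of Theorem \ref{trm3}}\label{sec3}

\subsection{Strategy of the proof}
Fix $m\ge2$ and $J\ge2$. Let $\Gamma$ be the finite group generated by the rotation through $2\pi/J$ in the plane of $e_2,e_3$ and by the reflections $e_l\mapsto-e_l$, $l\ne2$. From now on $\Phi:=G(\cdot,0)$, and $\Psi$ solves $(-\Delta)^m\Psi=\Phi$ with zero Dirichlet data.

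Away from the origin, a solution with one bubble at $0$ is close to a multiple of $\Phi+\lambda\Psi$. We choose the domain so that this function is slightly negative near two points $\pm p$, and we fill each dip with $J$ bubbles of small mass. Their mutual attraction is balanced by the convexity of $\Phi$. We need two propositions, whose proofs are postponed.

\begin{prop}\label{domain}
For every $q_0>0$ there are a smooth bounded $\Gamma$-invariant domain $\Omega\ni0$ and a point $p\in\Omega\cap\R e_1$, $p\ne0$, such that:
\begin{itemize}
\item[(D1)] $\Phi(\pm p)=0$, $\Phi>0$ elsewhere in $\Omega$, and $\Phi\ge cd^m$ near $\de\Omega$;
\item[(D2)] the eigenvalues of $\nabla^2\Phi(p)$ lie in $[q,2q]$ for some $q\ge q_0$, and $H(0,0)$ is bounded below by a constant depending only on $m$;
\item[(D3)] $\Psi(p)<0$.
\end{itemize}
\end{prop}

\begin{prop}\label{inner}
There is $C_0=C_0(m)$ with the following property. Let $\gamma\ge C_0$ and $\gamma^{-3}\le\lambda\le1$. Let $\kappa\in C^1(\R^n)$ be supported in $\overline B_2$, with $\kappa(0)=0$ and $\|\nabla\kappa\|_\infty\le1$. Then there are a radius $\rho$ with $2\log(1/\rho)=\gamma+O(\log\gamma)$, a positive $u\in C^1(\overline B_\rho)$ with $u(0)=\gamma$, and $\sigma\in\R$, $\xi\in\R^n$, such that
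\begin{equation}\label{inneq}
u=L*\mu+\sigma+\xi\cdot x+\rho\,\kappa(x/\rho)\ \text{ in }B_\rho,\qquad\mu:=\Lambda_1^{-1}\lambda ue^{mu^2}1_{B_\rho}dx.
\end{equation}
With $a:=\mu(B_\rho)$ we have
\begin{gather}
|\gamma a-1|\le C_0\gamma^{-2},\qquad\big|\gamma\sigma+\tfrac1m\log(\lambda\gamma^2)\big|\le C_0,\qquad|\xi|\le C_0\|\nabla\kappa\|_\infty,\label{inn1}\\
|L*\mu-aL|\le C_0a\ \text{ outside }B_\rho,\qquad\int u\,d\mu\to1\ \text{ as }\gamma\to\infty.\label{inn2}
\end{gather}
The objects $\rho,\sigma,\xi,u(\rho\,\cdot)$ depend continuously on $(\gamma,\kappa)$ and are equivariant under orthogonal transformations.
\end{prop}

\subsection{The fixed point argument}
Take $\Omega$ from Proposition \ref{domain}, with $q_0=q_0(m,J)$ to be fixed in Section \ref{pos}. By symmetry $\nabla^2\Phi(p)e_l=q_le_l$ for $l=1,2$. Put
$$\vartheta_*:=\frac{-\Psi(p)}{J-1+2/m}>0,\qquad\zeta_*:=\sqrt{\frac{J-1}{q_2}}.$$
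Let $\mathcal P$ be the box of parameters $P=(\beta,\vartheta,\zeta_1,\zeta_2)$ with
$$\big|\tfrac2m\beta-H(0,0)\big|\le C_0+1,\quad\tfrac12\vartheta_*\le\vartheta\le2\vartheta_*,\quad|\zeta_1|\le\zeta_*,\quad\tfrac12\zeta_*\le\zeta_2\le2\zeta_*.$$
For small $\lambda$ and $P\in\mathcal P$ set
$$t:=\frac{\vartheta\lambda}{\log(1/\lambda)},\quad\gamma_0:=\frac{e^{-\beta}}{\sqrt\lambda},\quad\gamma_1:=\frac{\gamma_0}t,\quad x_0:=0,\quad x_1:=p+\sqrt t\,(\zeta_1e_1+\zeta_2e_2).$$
The $\Gamma$-orbit of $x_1$ consists of a regular polygon $x_1,\dots,x_J$ near $p$ and its mirror image $x_{J+1},\dots,x_{2J}$.

Besides $P$ there are three unknown functions. For $i=0,1$ we take $\kappa_i$ as in Proposition \ref{inner}, invariant under the stabilizer of $x_i$ and with $\|\nabla\kappa_i\|_\infty\le\lambda^2$. We also take a $\Gamma$-invariant $\psi$ with $\|\psi\|_{C^2(\overline\Omega)}\le\lambda$. The quadruples $(P,\kappa_0,\kappa_1,\psi)$ form a closed convex set $\mathcal C\subset\R^4\times C^1\times C^1\times C^2$.

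Apply Proposition \ref{inner} to $(\gamma_i,\kappa_i)$, $i=0,1$, translate the result to $x_i$, and extend by symmetry. We obtain disjoint balls $D_i=B_{\rho_i}(x_i)$ and measures $\mu_i$ of mass $a_i$, for $0\le i\le2J$, together with $\sigma_i$ and $\xi_i$. The radii $\rho_i$ are smaller than any power of $\lambda$. Put
$$E:=\Omega\setminus\bigcup_iD_i,\qquad U:=\sum_iG*\mu_i+\psi,\qquad h_i:=U-L*\mu_i.$$
Since the polygons have sides of order $\sqrt t$ and $a_1/t\le C$, we have $|\nabla^2h_i|\le C$ on $B_{2\rho_i}(x_i)$.

Fix a radial cut-off function $\phi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$, and define
\begin{align*}
\tilde\kappa_i(z)&:=\phi(z)\rho_i^{-1}\big(h_i(x_i+\rho_iz)-h_i(x_i)-\rho_i\nabla h_i(x_i)\cdot z\big),\\
\tilde\psi&:=G*\big(\Lambda_1^{-1}\lambda Ue^{mU^2}1_E\,dx\big).
\end{align*}
Then $\|\tilde\kappa_i\|_{C^2}\le C\rho_i$. By \eqref{inn1} and \eqref{inn2}, on $E$ we have
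$$|U|\le C,\qquad\gamma_0|U|\le C+C\sum_i|L(\cdot-x_i)|.$$
Also $\gamma_0U\to\Phi$ away from $0,\pm p$. Hence $\gamma_0Ue^{mU^2}1_E\to\Phi$ in every $L^s$, $s<\infty$, and
\begin{equation}\label{psi}
\gamma_0\tilde\psi=\lambda(\Psi+o(1))\quad\text{in }C^{2m-1}(\overline\Omega),
\end{equation}
uniformly on $\mathcal C$.

By symmetry $\xi_0=\nabla h_0(0)=0$, while $\xi_1$ and $\nabla h_1(x_1)$ lie in the plane of $e_1,e_2$. Define $\mathcal E\in\R^4$ by
\begin{gather*}
\mathcal E_1:=\gamma_0(\sigma_0-h_0(0)),\qquad\mathcal E_2:=\frac{\gamma_0}\lambda(h_1(x_1)-\sigma_1),\\
\mathcal E_3e_1+\mathcal E_4e_2:=\frac{\gamma_0}{\sqrt t}(\nabla h_1(x_1)-\xi_1).
\end{gather*}
Let $\Pi$ be the nearest point projection onto $\mathcal P$. For small $\lambda$ the map
$$(P,\kappa_0,\kappa_1,\psi)\mapsto(\Pi(P-\mathcal E),\tilde\kappa_0,\tilde\kappa_1,\tilde\psi)$$
sends $\mathcal C$ continuously into itself. Its image is relatively compact, since $2m-1\ge3$. By Schauder's theorem it has a fixed point.

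We claim that $\mathcal E=0$ at this point. There $\psi$ satisfies \eqref{psi}. When evaluating $h_1$ and $\nabla h_1$ at $x_1$, we may replace each $\mu_l$ by $a_l\delta_{x_l}$, with errors smaller than any power of $\lambda$. We have $\Phi(x_1)=O(t)$, and an elementary computation gives
$$\sum_{l=2}^J\nabla L(x_1-x_l)=-\frac{J-1}{\sqrt t\,\zeta_2}\,e_2.$$
Using \eqref{inn1} and $\lambda=o(\sqrt t)$ we find
\begin{align*}
\gamma_0h_1(x_1)&=(J-1)t\log(1/t)+\lambda\Psi(p)+o(\lambda),\\
\gamma_0\sigma_1&=-\tfrac2mt\log(1/t)+O(t),\\
\gamma_0\nabla h_1(x_1)&=\sqrt t\,\big(q_1\zeta_1e_1+(q_2\zeta_2-(J-1)/\zeta_2)e_2+o(1)\big).
\end{align*}
Moreover $\gamma_0h_0(0)=H(0,0)+o(1)$ and $t\log(1/t)=\lambda(\vartheta+o(1))$. Therefore
\begin{gather*}
\big|\mathcal E_1-\big(\tfrac2m\beta-H(0,0)\big)\big|\le C_0+o(1),\qquad\mathcal E_2=\big(J-1+\tfrac2m\big)(\vartheta-\vartheta_*)+o(1),\\
\mathcal E_3=q_1\zeta_1+o(1),\qquad\mathcal E_4=q_2\zeta_2-(J-1)/\zeta_2+o(1).
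\end{gather*}
So $\mathcal E_l$ is positive on the upper face and negative on the lower face of $\mathcal P$ in the $l$-th direction. The identity $P=\Pi(P-\mathcal E)$ then forces $P$ to be interior, and $\mathcal E=0$.

Now \eqref{inneq} says that the function given by Proposition \ref{inner} equals $L*\mu_i+h_i=U$ on $D_i$. Since also $\psi=\tilde\psi$, the function $u_\lambda:=U$ solves the equation and the boundary conditions in \eqref{eq}, and it is smooth by elliptic regularity. By \eqref{inn2} each $D_i$ carries energy $\Lambda_1+o(1)$. The energy on $E$ is $O(\lambda)$. It remains to prove that $U>0$.

\subsection{Positivity}\label{pos}
We know that $U>0$ on the balls $D_i$. Fix a small $\eta>0$. On $E\cap B_\eta(0)$ we have $\gamma_0U\ge\frac12L-C>0$ by \eqref{inn2}. Outside the $\eta$-balls around $0,\pm p$ we have $\gamma_0U\to\Phi$ in $C^m$ up to the boundary, so $U>0$ there by (D1).

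On $B_\eta(p)$ write
$$U=\sum_{l=1}^JL*\mu_l+a_0\Phi+\mathcal R,\qquad\text{where }\gamma_0|\nabla\mathcal R|\le C\lambda.$$
We eliminate $\mathcal R(x_1)$ by means of the equation $h_1(x_1)=\sigma_1$. In the rest of this subsection $C'$ denotes constants depending only on $m$ and $J$. For $x\in E\cap B_\eta(p)$, \eqref{inn1}, \eqref{inn2} and (D2) give
\begin{align*}
\gamma_1U(x)\ge{}&\sum_{l=1}^JL(x-x_l)-\sum_{l=2}^JL(x_1-x_l)+\frac2m\log t-C'\\
&+(1+o(1))\frac{\Phi(x)-\Phi(x_1)}t-C\frac\lambda t|x-x_1|.
\end{align*}
Let $\varrho:=\sqrt{t/q}$ and $X:=|x-p|/\varrho$. For $1\le l\le J$ we have $|x_l-p|\le C'\varrho$, and $|x_1-x_l|\ge\varrho/C'$ if $l\ne1$. Moreover $\Phi(x_1)\le C't$, and $\Phi(x)\ge tX^2/3$ if $\eta$ is small. The last term above is $o(1)(1+X)$. Hence
\begin{align*}
\gamma_1U(x)&\ge2\log\frac1\varrho+\frac2m\log t+\frac{X^2}4-2J\log(C'+X)-C'\\
&\ge\Big(1-\frac2m\Big)\log\frac1t+\log q-C'.
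\end{align*}
As $m\ge2$, this is positive if we choose $q_0>e^{C'}$. By symmetry the same holds near $-p$. This proves Theorem \ref{trm3}, given the two propositions.

\subsection{Proof of Proposition \ref{inner}}
We use the spaces $\mathcal X_\theta$, the quantities $[\,\cdot\,]_\theta$ and the operators $\mathcal T,\mathcal A$ of Lemma \ref{linear}. Define $r$ and $S$ by
$$\lambda r^n\gamma^2e^{m\gamma^2}=K,\qquad\log(1+S^2)=\gamma^2-\gamma,$$
and put $\rho:=rS$. Then $2\log(1/\rho)=\gamma+O(\log\gamma)$. Set
$$Q_\gamma(w):=\frac K{\Lambda_1}\Big(1+\frac w{\gamma^2}\Big)e^{nw+mw^2/\gamma^2},\qquad Q(w):=\frac K{\Lambda_1}e^{nw},$$
and $\hat\kappa(y):=\gamma\rho\,\kappa(y/S)$. We look for $u=\gamma+w(\cdot/r)/\gamma$, where
\begin{equation}\label{weq}
w=\mathcal T[1_{B_S}Q_\gamma(w)]+\hat\kappa+\tau\cdot y.
\end{equation}
This is \eqref{inneq} with $\sigma=\gamma-(L*\mu)(0)$ and $\xi=\tau/(\gamma r)$.

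Write $s:=|w_0(y)|$. Fix $C_1$ and consider functions with
\begin{equation}\label{class}
|w-w_0|\le C_1\gamma^{-2}(1+s)\quad\text{on }B_S.
\end{equation}
On $B_S$ we have $s\le\gamma^2-\gamma$, and therefore
\begin{equation}\label{Qb}
(1+|y|)^n\big(|Q_\gamma(w)|+|Q'_\gamma(w)|\big)\le Ce^{-ms(1-s/\gamma^2)}\le C\big(e^{-ms/2}+e^{-m\gamma/2}\big).
\end{equation}
The ball $B_S$ meets $O(\gamma^2)$ dyadic annuli, and $Q_\gamma'(w)\to Q'(w_0)$ locally uniformly as $\gamma\to\infty$. By \eqref{Qb} and \eqref{Tb} it follows that, for $\theta=0,1$,
\begin{equation}\label{lip}
\big\|\mathcal T\big[(1_{B_S}Q'_\gamma(w)-Q'(w_0))\varphi\big]\big\|_\theta\le o(1)\|\varphi\|_\theta,
\end{equation}
uniformly in the class \eqref{class}. Similarly, the bound $|Q_\gamma(w_0)-Q(w_0)|\le C\gamma^{-2}(1+s)^2e^{-ns+ms^2/\gamma^2}$ gives
\begin{equation}\label{err}
[1_{B_S}Q_\gamma(w_0)-Q(w_0)]_0\le C\gamma^{-2}.
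\end{equation}

We solve \eqref{weq} in two stages. First let $\hat\kappa=0$ and $\tau=0$. Recall that $w_0=\mathcal T[Q(w_0)]$ and that $\mathcal A$ is invertible on the radial functions in $\mathcal X_0$. By \eqref{lip} and \eqref{err}, the contraction principle gives a radial solution $w_\gamma$ with $\|w_\gamma-w_0\|_0\le C\gamma^{-2}$.

Next put $w=w_\gamma+\varphi$ with $\nabla\varphi(0)=0$. Then \eqref{weq} becomes
$$\mathcal A\varphi-\tau\cdot y=\hat\kappa+\mathcal T\big[1_{B_S}(Q_\gamma(w_\gamma+\varphi)-Q_\gamma(w_\gamma))-Q'(w_0)\varphi\big].$$
On the ball $\|\varphi\|_1\le\gamma^{-3}/S$ condition \eqref{class} holds, with $C_1$ depending only on $m$. Moreover $\|\hat\kappa\|_1=\gamma r\|\nabla\kappa\|_\infty\le\gamma^{-4}/S$. So Lemma \ref{linear} and \eqref{lip} give a unique solution in this ball, and
$$\|\varphi\|_1+|\tau|\le C\gamma r\|\nabla\kappa\|_\infty.$$
This is the bound for $\xi$. Continuity and equivariance follow from the contraction principle.

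By \eqref{class}, $u\ge1-C/\gamma>0$ on $B_\rho$. In the variable $y$ we have $\gamma\,d\mu=1_{B_S}Q_\gamma(w)dy$. Thus \eqref{class}, \eqref{Qb} and \eqref{err} give $\gamma a=1+O(\gamma^{-2})$ and \eqref{inn2}, as well as
$$(L*\mu)(0)=2a\log\frac1r+O(1/\gamma)=a\Big(\gamma^2+\frac1m\log(\lambda\gamma^2)\Big)+O(1/\gamma).$$
The bound for $\sigma$ follows. \hfill$\square$

\subsection{Proof of Proposition \ref{domain}}
Let $G_0,H_0$ be the Green function of the unit ball $\mathbb B$ and its regular part. Put $v_0:=G_0(\cdot,0)$, and let $v_1$ solve $(-\Delta)^mv_1=v_0$ with zero Dirichlet data. By Boggio's formula $G_0>0$ and $v_0\ge c(1-|x|)^m$. The quotient $v_1/v_0$ is positive and tends to $0$ at the origin. So we can fix $z\in\,]0,1[\,e_1$ with
$$\tau:=v_0(z)\,\de_1(v_1/v_0)(z)\ne0.$$
We first obtain (D1)--(D3) for a model problem in $\mathbb B$ with a potential carried by two small spheres around $\pm z$. Then we replace the potential by holes.

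\medskip\noindent\emph{Step 1. A model on $\R^n$.} Let $d\sigma$ be the normalized measure on $\mathbb S:=S^{n-1}$, and set
$$\mathcal Kf(y):=\int_{\mathbb S}L(y-y')f(y')d\sigma(y').$$
Near $0$ we have
$$\mathcal K1=-\big(1-\tfrac2n\big)|y|^2+O(|y|^4),\qquad\mathcal Ky_1=\tfrac2ny_1+O(|y|^3).$$
Since $n\ge4$, the radial function $\mathcal K1$ is strictly superharmonic, hence strictly decreasing in $|y|$. On $\mathbb S$ we have $\mathcal K1=-k_0$ and $\mathcal Ky_1=k_1y_1$, with $k_0,k_1>0$. Using $\log(1-y_1)\le-y_1$ we find
\begin{equation}\label{kstar}
k_*:=k_0+k_1=\int_{\mathbb S}(1-y_1)\log(2-2y_1)d\sigma\le\log2+\frac1n<1.
\end{equation}

For small $|\ve|$ let $f_\ve:=1+\ve y_1$. The function $-\mathcal Kf_\ve$ has a unique minimum point
$$y_\ve=\Big(\frac\ve{n-2}+O(\ve^2)\Big)e_1.$$
The minimum value is $O(\ve^2)$, and the Hessian at $y_\ve$ is close to a positive multiple of the identity. Put $\varphi:=\mathcal Kf_\ve(y_\ve)-\mathcal Kf_\ve\ge0$. Then $\varphi=2\log|y|+O(1)$ at infinity, and on $\mathbb S$
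$$\omega:=\varphi/f_\ve=k_0-\ve k_*y_1+O(\ve^2).$$

On functions of mean zero the compact operator $\mathcal K$ is nonnegative. So there is a unique pair consisting of $f\in C(\mathbb S)$ with mean zero and $b\in\R$ such that
\begin{equation}\label{model}
\chi:=y_1+b-\mathcal Kf\quad\text{satisfies}\quad\chi=\omega f\ \text{ on }\mathbb S.
\end{equation}
We have $f=y_1/k_*+O(\ve)$. Integrating \eqref{model} over $\mathbb S$ gives $b=\int(\omega-k_0)f\,d\sigma=-\ve/n+O(\ve^2)$. As $\mathcal Kf(0)=0$, we get
$$\chi(y_\ve)=b+\Big(1-\frac2{nk_*}\Big)\frac\ve{n-2}+O(\ve^2)=\frac{2\ve}{n(n-2)}\Big(1-\frac1{k_*}\Big)+O(\ve^2).$$
By \eqref{kstar} we can fix a small $\ve$, of the appropriate sign, such that $\tau\chi(y_\ve)<0$.

\medskip\noindent\emph{Step 2. Two spheres in $\mathbb B$.} Let $s>0$ be small and $\Sigma:=\de B_s(z)\cup\de B_s(-z)$. For a function $f'$ on $\mathbb S$, transport $f'd\sigma$ to $\de B_s(z)$ by $y\mapsto z+sy$, and extend it evenly in the first coordinate to $\Sigma$. Let $\mathcal Gf'$ be the $G_0$-potential of this measure. For $z+sy$ in a fixed neighbourhood of $z$,
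\begin{equation}\label{Gs}
\mathcal Gf'(z+sy)=\mathcal Kf'(y)+L_s\int f'd\sigma+O\big(s(1+|y|)\big)\|f'\|_{L^1},
\end{equation}
where $L_s:=2\log(1/s)+H_0(z,z)+G_0(z,-z)$. The $y$-derivatives of the error are $O(s)\|f'\|_{L^1}$.

Put $\Phi_*:=v_0-c_s\mathcal Gf_\ve$. By \eqref{Gs} and continuity we can choose $c_s$, with $v_0(z)/c_s=L_s+O(1)$, so that the minimum of $\Phi_*(z+s\,\cdot)$ over a small ball around $y_\ve$ is zero. Then
$$\Phi_*(z+sy)/c_s=\varphi(y)+O\big(sL_s(1+|y|)\big),$$
and the left-hand side converges to $\varphi$ smoothly near $y_\ve$. Hence in $B_{c_s}(z)$ the function $\Phi_*$ is positive except for one zero $p_*=z+s(y_\ve+o(1))$. This zero lies on the axis $\R e_1$ by symmetry. Outside $B_{c_s}(\pm z)$ we have
$$c_s\mathcal Gf_\ve\le Cc_s\log(1/c_s)(1-|x|)^m\le v_0/2.$$
Thus $\Phi_*$ satisfies (D1) in $\mathbb B$. Its Hessian at $p_*$ is $c_ss^{-2}(\nabla^2\varphi(y_\ve)+o(1))$, and its regular part at $0$ tends to $H_0(0,0)$. So (D2) holds, with room to spare, for small $s$.

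Let $v$ solve $(-\Delta)^mv=\Phi_*$ in $\mathbb B$ with zero Dirichlet data. Then $v\to v_1$ in $C^2$ as $s\to0$. Put $\theta_0:=v(z)/v_0(z)$, and $\omega_s:=\Phi_*(z+s\,\cdot)/(c_sf_\ve)$ on $\mathbb S$, so that $\omega_s\to\omega$. Solve
\begin{equation}\label{fs}
\omega_sf_s+\mathcal Gf_s(z+s\,\cdot)=s^{-1}(v-\theta_0v_0)(z+s\,\cdot)\quad\text{on }\mathbb S.
\end{equation}
The right-hand side is $\tau y_1+o(1)$. Since $G_0$ is a positive definite kernel, \eqref{fs} has a unique solution, and it is bounded in $L^2(\mathbb S)$ as $s\to0$. By \eqref{Gs} the numbers $L_s\int f_sd\sigma$ are then bounded. The operator $\mathcal K:L^2(\mathbb S)\to C(\mathbb S)$ is compact, so uniqueness in \eqref{model} gives $f_s\to\tau f$ uniformly and $-L_s\int f_sd\sigma\to\tau b$. Consequently the function
$$\Psi_*:=\theta_0\Phi_*+(v-\theta_0v_0)-s\,\mathcal Gf_s$$
satisfies $\Psi_*(p_*)/s\to\tau\chi(y_\ve)<0$.

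We now fix $s$ small. Let $\nu$ be the measure on $\Sigma$ corresponding to $c_sf_\ve$, and let $\theta$ be the continuous function on $\Sigma$ corresponding to $\theta_0+sf_s/(c_sf_\ve)$. Both are $\Gamma$-invariant, and by \eqref{fs}
\begin{equation}\label{star}
\Phi_*=v_0-G_0*\nu,\qquad\Psi_*=v-G_0*(\theta\nu),\qquad\Psi_*=\theta\Phi_*\ \text{ on }\Sigma.
\end{equation}
Moreover $\Phi_*>0$ on $\Sigma$ and $\Psi_*(p_*)<0$.

\medskip\noindent\emph{Step 3. Holes.} For small $h>0$ take a maximal $\Gamma$-invariant set $\{p_j\}\subset\Sigma$ with mutual distances at least $h$. Every point of $\Sigma$ is within $Ch$ of this set. For $|\vartheta|\le\vartheta_0$, with $\vartheta_0$ small and fixed, let $\nu_j$ be $1+\vartheta$ times the $\nu$-measure of the set of points closest to $p_j$. Then $\nu_j$ is comparable to $h^{n-1}$. For every continuous $\theta'$ on $\Sigma$ we have, as $h\to0$,
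\begin{equation}\label{riem}
\sum_{l\ne j}\theta'(p_l)\nu_lG_0(x,p_l)=(1+\vartheta)\,G_0*(\theta'\nu)(x)+o(1)
\end{equation}
uniformly in $x$, where $p_j$ is a point of the set closest to $x$. We call a quantity \emph{negligible} if it is $O(h^N)$ for every $N$.

The function $\mathsf g(y):=v_0(y/|y|^2)$ is polyharmonic for $|y|>1$, by the conformal invariance of $\Delta^m$ in $\R^{2m}$. It has zero Dirichlet data on $\mathbb S$ and satisfies $\mathsf g\ge c\min\{1,|y|-1\}^m$. Since $v_0-L$ is a polynomial in $|x|^2$,
$$\mathsf g=2\log|y|+c_0+\mathsf r(y),$$
where $c_0:=H_0(0,0)$ and $\mathsf r$ is a polynomial in $|y|^{-2}$ without constant term. Put
$$\Phi^h:=v_0-\sum_j\nu_jG_0(\cdot,p_j),\qquad V_j:=\Phi^h+\nu_jL(\cdot-p_j).$$
By \eqref{riem} the numbers $V_j(p_j)$ lie between two positive constants, and $|\nabla^lV_j|\le C_lh^{-l}$ on $B_{h/2}(p_j)$. Define $\ve_j$ by
\begin{equation}\label{epsj}
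V_j(p_j)=\nu_j\big(2\log(1/\ve_j)+c_0\big).
\end{equation}
Then $\log(1/\ve_j)$ is comparable to $h^{1-n}$, so $\ve_j$ is negligible. Our domain is
$$\Omega:=\mathbb B\setminus\bigcup_j\overline B_{\ve_j}(p_j).$$

Let $\mathsf g_j:=\mathsf g((\cdot-p_j)/\ve_j)$ and $\mathsf r_j:=\mathsf r((\cdot-p_j)/\ve_j)$. The function $\tilde\Phi:=\Phi^h+\sum_j\nu_j\mathsf r_j$ solves the same equation as $\Phi$ in $\Omega$. By \eqref{epsj},
\begin{equation}\label{near}
\tilde\Phi-\nu_j\mathsf g_j=V_j-V_j(p_j)+\sum_{l\ne j}\nu_l\mathsf r_l.
\end{equation}
This is negligible on $B_{\sqrt{\ve_j}}(p_j)$, and so are its derivatives there in the variable $(x-p_j)/\ve_j$. Near $\de\mathbb B$, the difference $\tilde\Phi-\Phi^h$ is negligible together with its derivatives. Remove these errors by cut-off functions, at scale $\ve_j$ near the holes and at a fixed scale near $\de\mathbb B$. We obtain a function $\hat\Phi$ with zero Dirichlet data on $\de\Omega$, equal to $\nu_j\mathsf g_j$ on $\Omega\cap B_{2\ve_j}(p_j)$.

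The norm $\|\nabla^m\cdot\|_{L^2}$ is scale invariant, so $\tilde\Phi-\hat\Phi$ is negligible in it. By the Dirichlet principle the same is true of $\Phi-\hat\Phi\in H^m_0(\Omega)\subset H^m_0(\mathbb B)$. The embedding $H^m\subset BMO$ bounds the mean of $|\Phi-\hat\Phi|$ over any ball of radius $r\le1$ by $C\log(2/r)$ times this norm. Since $\log(1/\ve_j)\le Ch^{1-n}$, rescaled interior and boundary estimates give two conclusions:
\begin{itemize}
\item near $\Sigma$, $|\Phi-\hat\Phi|$ is at most a negligible multiple of $\min\{1,d(x)/\ve_j\}^m$, where $p_j$ is closest to $x$;
\item on compact subsets of $\overline{\mathbb B}\setminus\Sigma$, the difference $\Phi-(\Phi_*-\vartheta\,G_0*\nu)$ tends to $0$ smoothly.
\end{itemize}

By \eqref{near} and the first conclusion, $\Phi\ge c\nu_j\min\{1,d/\ve_j\}^m$ on $\Omega\cap B_{\sqrt{\ve_j}}(p_j)$. At the other points $x$ of a thin fixed neighbourhood of $\Sigma$, with $p_j$ closest to $x$, \eqref{riem} and \eqref{epsj} give
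$$\Phi(x)\ge V_j(x)-\tfrac12V_j(p_j)-o(1)\ge\tfrac14V_j(p_j)-o(1)>0.$$
By the second conclusion, for small $\vartheta_0$ and $h$, the function $\Phi$ is positive outside two small fixed balls around $\pm p_*$, satisfies $\Phi\ge cd^m$ near $\de\mathbb B$, and is uniformly convex in these two balls. Its minimum over the ball around $p_*$ depends continuously on $\vartheta$. As $h\to0$, this minimum converges uniformly to a function of $\vartheta$ with the sign of $-\vartheta$, because $G_0*\nu>0$. So it vanishes for some $\vartheta=\vartheta_h\to0$. For this choice the minimum point $p$ lies on the axis and tends to $p_*$, and (D1) and (D2) hold for small $h$.

It remains to prove (D3). Put
$$\tilde\Psi:=v-\sum_j\theta(p_j)\nu_j\big(G_0(\cdot,p_j)-\mathsf r_j\big).$$
As in \eqref{near}, near the $j$-th hole $\tilde\Psi$ equals $\theta(p_j)\nu_j\mathsf g_j+\delta_j$, up to an error that is negligible with its rescaled derivatives of order at most $m$. Here $\delta_j$ is a constant, and \eqref{riem}, \eqref{epsj} and \eqref{star} give, uniformly in $j$,
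$$\delta_j=\Psi_*(p_j)-\theta(p_j)\Phi_*(p_j)+o(1)=o(1).$$
Let $\eta_j:=\eta(\log|x-p_j|/\log\ve_j)$, where $\eta$ is smooth, $\eta=0$ on $]-\infty,\frac13]$ and $\eta=1$ on $[\frac23,\infty[$. These functions have disjoint supports, and
$$\|\nabla^m\eta_j\|_{L^2}^2\le C/\log(1/\ve_j)\le C\nu_j.$$
Hence $\sum_j\delta_j\eta_j\to0$ in $H^m(\mathbb B)$, and $\tilde\Psi$ is at $H^m$-distance $o(1)$ from $H^m_0(\Omega)$. Moreover $(-\Delta)^m(\Psi-\tilde\Psi)=\Phi-\Phi_*$ tends to $0$ in $L^2(\Omega)$. The energy estimate and Poincar\'e's inequality in $\mathbb B$ give $\|\Psi-\tilde\Psi\|_{L^2(\Omega)}\to0$. By interior estimates the convergence is uniform near $p_*$, where $\tilde\Psi\to\Psi_*$. Thus $\Psi(p)\to\Psi_*(p_*)<0$. \hfill$\square$

\appendix
\section*{Appendix}

We quote from Dall'Acqua and Sweers \cite{DS} that, on a smooth bounded domain of $\R^{2m}$,
\begin{equation}\label{G1}
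|G(x,y)|\le C\log\Big(1+\frac{d(x)^md(y)^m}{|x-y|^{2m}}\Big).
\end{equation}
Boggio's formula for the half-space, see \cite{bog,GGS}, reads in our normalization
\begin{equation}\label{boggio}
G_+(z,z')=\int_0^{4z_nz_n'/|z-z'|^2}\frac{t^{m-1}}{(1+t)^m}\,dt.
\end{equation}

\begin{lemma}\label{green}
Uniformly in $x,y\in\Omega$,
\begin{equation}\label{G2}
G(x,y)=2\log^+\frac{d(x)}{|x-y|}+O(1),\qquad|\nabla_xH(x,y)|\le\frac C{d(x)},
\end{equation}
and the same holds with $x$ and $y$ interchanged. Suppose that $\bar x\in\de\Omega$, $\ell\to0$, and the inner normal at $\bar x$ tends to $e_n$. Then $G(\bar x+\ell\,\cdot,\bar x+\ell z')\to G_+(\cdot,z')$ in $L^1_{\rm loc}(\R^n_+)$, locally uniformly in $z'\in\R^n_+$.
\end{lemma}
\begin{proof}
Consider means over $B_{d(x)/2}(x)$. The mean of $|G(\cdot,y)|$ is bounded by \eqref{G1}. So is the mean of $\big|L(\cdot-y)+2\log\max\{d(x),|x-y|\}\big|$. Interior estimates for the polyharmonic function $H(\cdot,y)-2\log\max\{d(x),|x-y|\}$ give \eqref{G2}.

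By \eqref{G1} and elliptic estimates, any limit of the rescaled Green functions differs from $G_+(\cdot,z')$ by a bounded polyharmonic function with zero Dirichlet data on $\de\R^n_+$. Boundary estimates on large half-balls show that its derivatives of order $m$ vanish. Hence it is zero.
\end{proof}

For $\theta\in\{0,1\}$ let $\mathcal X_\theta$ be the space of $\varphi\in C^1(\R^n)$ with $\varphi(0)=0$ and
$$\|\varphi\|_\theta:=\sup(1+|y|)^{1-\theta}|\nabla\varphi|<\infty.$$
With $A_0:=B_1$ and $A_j:=B_{2^j}\setminus B_{2^{j-1}}$, put
$$[f]_\theta:=\sum_{j\ge0}2^{j(n-\theta)}\sup_{A_j}|f|,\qquad\mathcal Tf(y):=\int\big(L(y-y')-L(y')\big)f(y')dy'.$$
Finally let $V:=nK\Lambda_1^{-1}e^{nw_0}$ and $\mathcal A\varphi:=\varphi-\mathcal T[V\varphi]$.

\begin{lemma}\label{linear}
We have
\begin{equation}\label{Tb}
\|\mathcal Tf\|_\theta\le C[f]_\theta.
\end{equation}
The operator $\mathcal A$ is invertible on the radial functions in $\mathcal X_0$. The map $(\varphi,\tau)\mapsto\mathcal A\varphi-\tau\cdot y$ is an isomorphism from $\{\varphi\in\mathcal X_1:\nabla\varphi(0)=0\}\times\R^n$ onto $\mathcal X_1$.
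\end{lemma}
\begin{proof}
Estimate \eqref{Tb} follows from $\int_{A_j}|y-y'|^{-1}dy'\le C2^{jn}/(2^j+|y|)$. By \eqref{Tb} and the decay of $V$, the operator $\varphi\mapsto\mathcal T[V\varphi]$ is compact on $\mathcal X_\theta$. So both maps are Fredholm of index zero, and it suffices to prove injectivity.

Let $Z_0:=(1-|y|^2)/(1+|y|^2)$ and $Z_j:=y_j/(1+|y|^2)$ for $1\le j\le n$. Differentiating the identity $w_0=L*(K\Lambda_1^{-1}e^{nw_0})$ along dilations and translations gives
$$L*(VZ_0)=Z_0+1,\qquad L*(VZ_j)=Z_j,\qquad\int VZ_0\,dy=\int VZ_j\,dy=0.$$
Suppose that $\mathcal A\varphi=\tau\cdot y$. Multiplying by $VZ_j$ and integrating gives $\tau=0$. Multiplying by $VZ_0$ and integrating gives $\int V\varphi\,dy=0$. Hence $\varphi$ is bounded. Its stereographic lift to $S^n$ has mean zero and solves
$$\varphi(\xi)=\text{const}+\frac n{\vol(S^n)}\int_{S^n}L(\xi-\xi')\varphi(\xi')d\xi'.$$
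This means that $P_n\varphi=n!\,\varphi$, where $P_n$ is the conformally covariant operator of order $n$ on $S^n$. On spherical harmonics of degree $l$ this operator equals $l(l+1)\cdots(l+n-1)$, see \cite{bec}. So $\varphi$ is a combination of $Z_0,\dots,Z_n$. The condition $\varphi(0)=0$ removes $Z_0$, and either radial symmetry or $\nabla\varphi(0)=0$ removes the others.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AD} \textsc{Adimurthi, O. Druet,} \emph{Blow-up analysis in dimension $2$ and a sharp form of Trudinger--Moser inequality}, Comm. Partial Differential Equations \textbf{29} (2004), 295--322.
\bibitem{AS} \textsc{Adimurthi, M. Struwe,} \emph{Global compactness properties of semilinear elliptic equations with critical exponential growth}, J. Funct. Anal. \textbf{175} (2000), 125--167.
\bibitem{bec} \textsc{W. Beckner,} \emph{Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality}, Ann. of Math. \textbf{138} (1993), 213--242.
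\bibitem{bog} \textsc{T. Boggio,} \emph{Sulle funzioni di Green d'ordine $m$}, Rend. Circ. Mat. Palermo \textbf{20} (1905), 97--135.
\bibitem{CM} \textsc{D. Cioranescu, F. Murat,} \emph{Un terme \'etrange venu d'ailleurs}, Coll\`ege de France Seminar II, Res. Notes in Math. \textbf{60}, Pitman (1982), 98--138.
\bibitem{DS} \textsc{A. Dall'Acqua, G. Sweers,} \emph{Estimates for Green function and Poisson kernels of higher-order Dirichlet boundary value problems}, J. Differential Equations \textbf{205} (2004), 466--487.
\bibitem{DMR} \textsc{M. del Pino, M. Musso, B. Ruf,} \emph{New solutions for Trudinger--Moser critical equations in $\R^2$}, J. Funct. Anal. \textbf{258} (2010), 421--457.
\bibitem{dru} \textsc{O. Druet,} \emph{Multibumps analysis in dimension $2$: quantification of blow-up levels}, Duke Math. J. \textbf{132} (2006), 217--269.
\bibitem{DT} \textsc{O. Druet, P.-D. Thizy,} \emph{Multi-bump analysis for Trudinger--Moser nonlinearities. I. Quantification and location of concentration points}, J. Eur. Math. Soc. \textbf{22} (2020), 4025--4096.
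\bibitem{GGS} \textsc{F. Gazzola, H.-C. Grunau, G. Sweers,} \emph{Polyharmonic Boundary Value Problems}, Lecture Notes in Math. \textbf{1991}, Springer (2010).
\bibitem{MM} \textsc{A. Malchiodi, L. Martinazzi,} \emph{Critical points of the Moser--Trudinger functional on a disk}, J. Eur. Math. Soc. \textbf{16} (2014), 893--908.
\bibitem{mar} \textsc{L. Martinazzi,} \emph{A threshold phenomenon for embeddings of $H^m_0$ into Orlicz spaces}, Calc. Var. Partial Differential Equations \textbf{36} (2009), 493--506.
\bibitem{MP} \textsc{L. Martinazzi, M. Petrache,} \emph{Asymptotics and quantization for a mean-field equation of higher order}, Comm. Partial Differential Equations \textbf{35} (2010); arXiv:0904.3290.
\bibitem{MS} \textsc{L. Martinazzi, M. Struwe,} \emph{Quantization for an elliptic equation of order $2m$ with critical exponential non-linearity}, Math. Z. \textbf{270} (2012), 453--486.
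\bibitem{MTV} \textsc{L. Martinazzi, P.-D. Thizy, J. V\'etois,} \emph{Sign-changing blow-up for the Moser--Trudinger equation}, J. Funct. Anal. \textbf{282} (2022); arXiv:2104.04959.
\bibitem{RS} \textsc{F. Robert, M. Struwe,} \emph{Asymptotic profile for a fourth order PDE with critical exponential growth in dimension four}, Adv. Nonlinear Stud. \textbf{4} (2004), 397--415.
\bibitem{RW} \textsc{F. Robert, J.-C. Wei,} \emph{Asymptotic behavior of a fourth order mean field equation with Dirichlet boundary condition}, Indiana Univ. Math. J. \textbf{57} (2008), 2039--2060.
\bibitem{str} \textsc{M. Struwe,} \emph{Quantization for a fourth order equation with critical exponential growth}, Math. Z. \textbf{256} (2007), 397--424.
\end{thebibliography}
\end{document}
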